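\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lloc}[1]{\mathcal L^{#1}_{\mathrm{loc}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\argmax}{argmax}
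\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Consumption-investment with nonconvex coupled constraints\\ and regime switching:\\ unbounded coefficients and arbitrary horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study consumption and investment with power utility $x^\gamma/\gamma$ under closed, possibly nonconvex, coupled constraints, in a regime switching market with random coefficients. The horizon may be infinite, and no bounds or moment conditions are imposed on the coefficients. We prove that the associated system of quadratic backward stochastic differential equations (BSDEs) has a positive solution if and only if the value is finite, and that its minimal solution gives the value. For $\gamma<0$, a finite value also yields an optimal strategy and uniqueness for the system in a natural class. For $0<\gamma<1$ a finite value need not be attained, but both conclusions hold once the constraint lies in a convex one with finite value. We also treat logarithmic utility, and give explicit necessary and sufficient conditions for the lifetime problem with constant coefficients in each regime.

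\section{Introduction}

In a non-Markovian market, the consumption-investment problem of Merton \cite{Merton} is usually solved by convex duality or by BSDEs. Duality produces an optimal strategy under little more than finiteness of the value; see Kramkov and Schachermayer \cite{KS}, Mostovyi \cite{Mos}, and Larsen and \v Zitkovi\'c \cite{LZ}. However, it needs convex constraints. The BSDE method of Hu, Imkeller and M\"uller \cite{HIM} and Cheridito and Hu \cite{CH} allows any closed constraint, but rests on bounded coefficients and BMO martingales.

Hu, Shi and Xu \cite{HSX} extended the second method to regime switching and to constraints that couple consumption with investment. For power utility they solve a diagonally quadratic BSDE system and obtain the optimal strategies from it. They assume a finite horizon, bounded coefficients, a uniformly nondegenerate volatility, and a fixed constraint set that permits a riskless position. They leave the infinite horizon as an open direction.

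Several works relax some of these hypotheses in related models. Hu, Liang and Tang \cite{HLT} treat unbounded markets under convex constraints and exponential integrability, and Fan, Hu and Tang \cite{FHT} study quadratic systems with unbounded terminal data. For the unconstrained lifetime problem, Gutekunst, Herdegen and Hobson \cite{GHH} characterize well-posedness when the only factor is a finite Markov chain. Abi Jaber, Gutekunst, Herdegen and Hobson \cite{AGHH} treat a non-Markovian one-stock model under structural conditions; they allow singular variance clocks, which we do not. The work closest to ours is that of Nutz \cite{N1,N2}. For semimartingale prices, closed portfolio constraints and a finite horizon, he shows that the value process is the minimal solution of the Bellman equation, \emph{provided that an optimal strategy exists}. Without convexity or bounded coefficients, neither method above supplies that strategy.

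This paper asks whether a finite value is enough. We assume only pathwise local integrability of the coefficients. The closed constraint sets may depend on time, on the Brownian path and on the regime, and the horizon is arbitrary. The answer is as follows.
\begin{itemize}
\item For every $\gamma\in(-\infty,0)\cup(0,1)$, the system of \cite{HSX} is solvable if and only if the value is finite (Theorem \ref{th:solv}).
\item For $\gamma<0$, a finite value implies that optimal strategies exist and are exactly the pointwise maximizers of the Hamiltonian. The system then has a unique regular solution (Theorem \ref{th:opt}).
\item For $0<\gamma<1$ the same holds if the constraint lies in a convex constraint with finite value. Without such a condition there may be no optimal strategy, on either horizon (Examples \ref{ex:finite} and \ref{ex:infinite}).
\item For logarithmic utility the pointwise maximizers are optimal under the same condition, and need not be optimal without it (Theorem \ref{th:log} and Example \ref{ex:log}).
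\end{itemize}
These results contain the power utility theorems of \cite{HSX}. Theorem \ref{th:const} extends the criterion of \cite{GHH}, for irreducible chains, to closed coupled constraints.

The main new step is Proposition \ref{prop:key}. Dynamic programming shows that the value process solves the BSDE up to an unknown increasing process. We prove that this process vanishes by a tightness estimate along a maximizing sequence, so no optimal strategy is needed in advance. The properties of the value process and the minimality argument follow \cite{N1,N2}. The different behavior of the two signs of $\gamma$ parallels positive and negative dynamic programming \cite{Bl,St}.

Section \ref{sec:form} formulates the problem. Sections \ref{sec:power} and \ref{sec:log} treat power and logarithmic utility, and Section \ref{sec:end} concludes.

\subsection*{Notation}
A complete probability space $(\Omega,\cF,\PP)$ carries an $n$-dimensional Brownian motion $W$ and an independent c\`adl\`ag Markov chain $\alpha$ on $\cM=\{1,\dots,\ell\}$ with generator $Q=(q^{ij})$. To treat all initial regimes at once, we take $\PP(\alpha_0=i)>0$ for each $i$. The augmented filtrations of $(W,\alpha)$ and $W$ are $(\cF_t)$ and $(\cF^W_t)$; the former is meant by default. A prime denotes transposition, $\cE$ the stochastic exponential, and $K$ a generic constant.

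Fix $T\in(0,\infty]$ and put $\TT=[0,T]\cap[0,\infty)$. If $T<\infty$, processes are stopped at $T$. Let $\nu$ be Lebesgue measure on $\TT$, plus a unit mass at $T$ if $T<\infty$. We write $\phi\in\Lloc{k}$ if $\phi$ is predictable and $\int_0^t|\phi_s|^kds<\infty$ a.s.\ for each $t\in\TT$. A process $P$ is \emph{strictly positive} if it is c\`adl\`ag and $\inf_{s\le t}P_s>0$ a.s.\ for each $t\in\TT$. A nonnegative process $S$ is of \emph{class} $(\mathrm D_0)$ if its values at bounded stopping times are uniformly integrable and, when $T=\infty$, $\E S_t\to0$ as $t\to\infty$.

\subsection*{Standard facts}
We use the following without comment; see \cite{Pr} and \cite[Theorem 14.37]{RW}.
\begin{itemize}
\item A nonnegative local supermartingale with integrable initial value is a supermartingale. If it is c\`adl\`ag and a.s.\ positive at each time, it is strictly positive.
\item Every local martingale can be written as $\int\Lambda'dW+N$, with $\Lambda\in\Lloc2$ and $[N,W]=0$.
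\item Let $G$ be predictable in $(t,\omega)$ and continuous in $u$, with values in $[-\infty,\infty)$. Its supremum over a predictable closed set is predictable. If the supremum is attained, there is a predictable maximizer.
\end{itemize}

\section{Problem formulation}\label{sec:form}

\subsection{Financial market}
There are a bank account and $m\le n$ stocks. In regime $i$ the interest rate is $r^i$, the vector of excess returns is $b^i$, the $m\times n$ volatility matrix is $\sigma^i$, and the investor discounts at rate $\rho^i$. All these processes are $(\cF^W_t)$-predictable.

\begin{assumption}\label{as1}
For each $i$, the matrix $\sigma^i(\sigma^i)'$ is invertible, $r^i,\rho^i\in\Lloc1$, and $\sigma^i,\theta^i\in\Lloc2$, where $\theta^i=(\sigma^i)'(\sigma^i(\sigma^i)')^{-1}b^i$.
\end{assumption}

A missing superscript stands for the current regime; for instance $r_t=r_t^{\alpha_{t-}}$.

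\subsection{Optimal investment-consumption problem}
A strategy is a predictable process $u=(\pi,c)$ with values in $\R^m\times\R_+$. It gives the fractions of wealth held in the stocks and the consumption rate per unit of wealth. We always write $p=\sigma'\pi$, and set $c_T=1$ if $T<\infty$. The wealth from unit capital solves
\[
dX^u=X^u\big[(r+p'\theta-c)\,dt+p'dW\big],\qquad X^u_0=1 .
\]
The constraint in regime $i$ is a nonempty closed set $\Theta^i_t(\omega)\subset\R^m\times\R_+$. We require $\{(t,\omega):\Theta^i_t(\omega)\cap O\ne\emptyset\}$ to be $(\cF_t^W)$-predictable for every open set $O$. For a power or logarithmic utility $U$, the admissible set is
\[
\cU=\big\{u:\ u\in\Theta\ \ dt\otimes d\PP\text{-a.e.},\quad |p|^2+c+|U(c)|\in\Lloc1\big\}.
\]
The condition on $U(c)$ is redundant if $U(0)$ is finite. Otherwise it only removes strategies whose realized utility is $-\infty$ with positive probability.

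\begin{assumption}\label{as2}
The set $\cU$ is nonempty. If $T=\infty$, it contains a strategy with $c>0$.
\end{assumption}

Both assumptions are in force throughout. With $\beta_t=e^{-\int_0^t\rho_sds}$ and $x>0$, put
\[
J(x,i;u)=\E\Big[\int_\TT\beta\,U(xcX^u)\,d\nu\;\Big|\;\alpha_0=i\Big],\qquad V(x,i)=\sup_{u\in\cU}J(x,i;u),
\]
where $J=-\infty$ if the negative part of the integrand is not integrable. The problem is \emph{well posed} if $V(1,i)$ is finite for all $i$. A strategy is \emph{optimal} if it attains $V(1,i)$ for all $i$. For $u,v\in\cU$ and a stopping time $\tau$, the strategy $u\oplus_\tau v$ follows $u$ up to $\tau$ and $v$ afterwards. It belongs to $\cU$.

\section{Power utility}\label{sec:power}

Let $U(x)=x^\gamma/\gamma$ with $\gamma\in(-\infty,0)\cup(0,1)$, where $0^\gamma=\infty$ if $\gamma<0$. For $u=(\pi,c)$, $p=(\sigma^i)'\pi$, $P>0$ and $\Lambda\in\R^n$, define
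\begin{align*}
a^i(u)&=\gamma r^i-\rho^i+\gamma\Big(p'\theta^i-\frac{1-\gamma}2|p|^2-c\Big),\\
g^i(u,P,\Lambda)&=c^\gamma+a^i(u)P+\gamma p'\Lambda,\qquad
H^i(P,\Lambda)=\gamma\sup_{u\in\Theta^i}\frac{g^i(u,P,\Lambda)}\gamma .
\end{align*}
The system of \cite{HSX} reads
\begin{equation}\label{sys}
\begin{cases}
dP^i=-\Big[H^i(P^i,\Lambda^i)+\sum_{j=1}^\ell q^{ij}P^j\Big]dt+(\Lambda^i)'dW\quad\text{on }\TT,\\
P^i>0,\qquad P^i_T=1\ \text{ if }T<\infty,\qquad i\in\cM .
\end{cases}
\end{equation}
No condition is imposed at infinity. For $u\in\cU$ let
\[
D^u=\beta(X^u)^\gamma,\qquad C^u_t=\int_0^tD^uc^\gamma ds,\qquad \xi^u=\int_\TT D^uc^\gamma d\nu ,
\]
and let $\cU_f=\{u\in\cU:\E\xi^u<\infty\}$. By It\^o's formula, $dD^u=D^u[a(u)dt+\gamma p'dW]$.

\begin{definition}
A \emph{solution} of \eqref{sys} is an $(\cF^W_t)$-predictable family $(P^i,\Lambda^i)_{i\in\cM}$ satisfying \eqref{sys}, with $P^i$ continuous, $\Lambda^i\in\Lloc2$ and drifts in $\Lloc1$. It is \emph{minimal} if $P^i\le\tilde P^i$ for all $i$ and every solution $(\tilde P^i,\tilde\Lambda^i)_{i\in\cM}$. It is \emph{regular} if $D^uP^\alpha$ is of class $(\mathrm D_0)$ for every $u\in\cU_f$.
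\end{definition}

\begin{remark}
Square integrability of $\theta^i$ cannot be dropped. Without constraints, $H^i$ contains the term $\frac{\gamma P}{2(1-\gamma)}|\theta^i+\Pi^i\Lambda/P|^2$, where $\Pi^i$ projects onto the range of $(\sigma^i)'$. So \eqref{sys} can then have a solution only if $\theta^i\in\Lloc2$. Uniqueness also needs some restriction on the solution; see \cite{FMW} and Example \ref{ex:infinite}.
\end{remark}

\subsection{Solvability of the BSDE system}

We first study the scalar equation
\begin{equation}\label{scalar}
dP=-H(P_-,\Lambda)\,dt+\Lambda'dW+dN,\qquad P_T=1\ \text{ if }T<\infty,
\end{equation}
where $P$ is strictly positive, $\Lambda\in\Lloc2$, and $N$ is a local martingale with $[N,W]=0$. The link with \eqref{sys} is the following. Any $(\cF_t^W)$-semimartingales $P^i$ are independent of $\alpha$, so they have no jumps in common with it. The product rule gives
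\begin{equation}\label{prod}
dP^{\alpha_t}_t=\sum_i\one_{\{\alpha_{t-}=i\}}\Big[dP^i_t+\sum_jq^{ij}P^j_t\,dt\Big]+\sum_jP^j_{t-}\,dM^j_t,
\end{equation}
where $M^j_t=\one_{\{\alpha_t=j\}}-\int_0^tq^{\alpha_sj}ds$ is a martingale of finite variation. Hence every solution of \eqref{sys} yields a solution $P^\alpha$ of \eqref{scalar}.

Given $(P,\Lambda)$, write $\Delta(u)=|H(P_-,\Lambda)-g(u,P_-,\Lambda)|$. We call a predictable $\Theta$-valued process $\hat u$ a \emph{maximizer} if $\Delta(\hat u)=0$ a.e.

\begin{lemma}\label{lem:point}
Let $P$ be adapted and strictly positive, and let $\Lambda\in\Lloc2$. Then $H(P_-,\Lambda)\in\Lloc1$, maximizers exist, and all of them are admissible. Moreover there is $\psi\in\Lloc1$ such that, a.e.,
\begin{equation}\label{coer}
|p|^2+c\le\psi+K\Delta(u)/P_-\qquad\text{for all }u\in\Theta .
\end{equation}
\end{lemma}

\begin{proof}
We have $g=(\gamma r-\rho)P_-+\gamma P_-G$, where
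\[
G(u)=p'\Big(\theta+\frac\Lambda{P_-}\Big)-\frac{1-\gamma}2|p|^2+\frac{c^\gamma}{\gamma P_-}-c .
\]
Young's inequality gives $G(u)\le\psi_1-\kappa(|p|^2+c)$ for a constant $\kappa>0$ and
\[
\psi_1=K\big(|\theta+\Lambda/P_-|^2+P_-^{-1/(1-\gamma)}\big)\in\Lloc1 .
\]
Since $\sigma'$ is injective, $G$ attains its supremum on $\Theta$, so a maximizer exists. Fix $u^0\in\cU$. Then $G(u^0)\in\Lloc1$ and $G(u^0)\le\sup_\Theta G\le\psi_1$, whence $H(P_-,\Lambda)\in\Lloc1$. Also
\[
\frac{\Delta(u)}{|\gamma|P_-}=\sup_\Theta G-G(u)\ge G(u^0)-\psi_1+\kappa(|p|^2+c),
\]
which is \eqref{coer}. For a maximizer, both $|\hat p|^2+\hat c$ and $G(\hat u)$ are therefore in $\Lloc1$. Hence so is $\hat c^\gamma$.
\end{proof}

Define
\[
L^u_t=\frac{\E[\xi^u-C^u_t\mid\cF_t]}{D^u_t},\qquad
L_t=\begin{cases}\esssup_{u\in\cU}L^u_t,&\gamma>0,\\ \essinf_{u\in\cU}L^u_t,&\gamma<0.\end{cases}
\]
The variable $L^u_t$ depends on $u$ only after time $t$, and $V(x,\alpha_0)=x^\gamma L_0/\gamma$. In \cite{N1}, $L$ is called the opportunity process.

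\begin{lemma}\label{lem:min}
If $(P,\Lambda,N)$ solves \eqref{scalar}, then $L_t\le P_t$ for all $t\in\TT$, and the problem is well posed. If $\gamma<0$, every maximizer satisfies $L^{\hat u}_t\le P_t$. The same holds if the drift of $P$ is only bounded above by $-H(P_-,\Lambda)$.
\end{lemma}

\begin{proof}
The process $R^u=D^uP+C^u$ satisfies
\begin{equation}\label{R}
dR^u=-\sgn(\gamma)D^u\Delta(u)\,dt+D^u\big[(\Lambda+\gamma P_-p)'dW+dN\big].
\end{equation}
So $R^u$ is a nonnegative supermartingale for every $u\in\cU$ if $\gamma>0$, and for every maximizer if $\gamma<0$. A smaller drift of $P$ preserves this. For such $u$, Fatou's lemma gives $\E[\xi^u\mid\cF_t]\le R^u_t$, that is, $L^u_t\le P_t$.
\end{proof}

We need one a priori bound. Let $Y=e^{-\int r\,ds}\cE(-\int\theta'dW)$ and $w=(\beta Y^{-\gamma})^{1/(1-\gamma)}$. The process $X^uY+\int cX^uY\,ds$ is a nonnegative local martingale, so $\E[\int_{[t,T]}cX^uY\,d\nu\mid\cF_t]\le X^u_tY_t$. Also $D^uc^\gamma=(cX^uY)^\gamma w^{1-\gamma}$. For a measurable set $\Gamma\subset[t,T]\times\Omega$, H\"older's inequality therefore gives
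\begin{equation}\label{holder}
\E\Big[\int_\Gamma D^uc^\gamma d\nu\,\Big|\,\cF_t\Big]\le D^u_t\Big(\frac1{w_t}\E\Big[\int_\Gamma w\,d\nu\,\Big|\,\cF_t\Big]\Big)^{1-\gamma}\quad\text{if }\gamma>0,
\end{equation}
and the reverse inequality if $\gamma<0$.

\begin{lemma}\label{lem:dpp}
Suppose the problem is well posed. Then $L$ has a strictly positive version, which is a special semimartingale. Let $R^u=D^uL+C^u$ for $u\in\cU$. If $\gamma>0$, then $R^u$ is a supermartingale. If $\gamma<0$, it is a local submartingale, and it is of class $(\mathrm D)$ when $u\in\cU_f$.
\end{lemma}

\begin{proof}
If $\gamma>0$, then $\cU_f=\cU$. If $\gamma<0$, pasting strategies on the events $\{\alpha_0=i\}$ shows that $\cU_f\ne\emptyset$. Fix $u^0\in\cU_f$, with $c^0>0$ if $T=\infty$.

Let $u\in\cU_f$ and $t\in\TT$. Strategies can be pasted after $t$ on events in $\cF_t$, so the family $(L^v_t)_{v\in\cU}$ is a lattice. Choose $v^k$ with $v^1=u$ and $L^{v^k}_t\to L_t$ monotonically. Then $u\oplus_tv^k\in\cU_f$, and
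\begin{equation}\label{approx}
\E[\xi^{u\oplus_tv^k}\mid\cF_t]\longrightarrow R^u_t\quad\text{monotonically and in }L^1.
\end{equation}
In particular, $\cU$ may be replaced by $\cU_f$ in the definition of $L_t$. For $s\le t$, the variable $\E[\xi^{u\oplus_tv^k}\mid\cF_s]$ is at most $R^u_s$ if $\gamma>0$, and at least $R^u_s$ if $\gamma<0$. Hence $R^u$ is a supermartingale or a submartingale, respectively. In the second case $0\le R^u_t\le\E[\xi^u\mid\cF_t]$.

Taking $u=u^0$, we see that the right limits $L_{t+}$ along the rationals exist and form a c\`adl\`ag process. Let $\gamma>0$. The supermartingale property gives $L_{t+}\le L_t$. For $v\in\cU_f$ the process $L^v$ has a c\`adl\`ag version, so $L_{t+}\ge L^v_t$. Thus $L_{t+}=L_t$ a.s. For $\gamma<0$ both inequalities are reversed, with the same conclusion. The c\`adl\`ag version $L=(R^{u^0}-C^{u^0})/D^{u^0}$ is a special semimartingale.

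If $\gamma>0$, then $D^{u^0}L$ dominates the positive supermartingale $D^{u^0}L^{u^0}$. If $\gamma<0$, the reverse of \eqref{holder} shows that $wL^{1/(1-\gamma)}$ dominates the positive supermartingale $\E[\int_{[t,T]}w\,d\nu\mid\cF_t]$. In both cases $L$ is strictly positive.

Finally let $\gamma<0$ and $u\in\cU$. Put $\tau_k=\inf\{t:D^u_t/D^{u^0}_t+C^u_t\ge k\}\wedge k\wedge T$. Then $\xi^{u\oplus_{\tau_k}u^0}\le k+k\xi^{u^0}$, so $u\oplus_{\tau_k}u^0\in\cU_f$. Hence $R^u$ stopped at $\tau_k$ is a submartingale.
\end{proof}

\begin{proposition}\label{prop:key}
If the problem is well posed, then $L$ solves \eqref{scalar} for some $(\Lambda,N)$. Every optimal strategy is a maximizer for $(L,\Lambda)$.
\end{proposition}

\begin{proof}
Write $L=L_0-A+\int\Lambda'dW+N$, with $A$ predictable of finite variation and $[N,W]=0$. By Lemma \ref{lem:point} we may define
\[
B=\sgn(\gamma)\Big(A-\int H(L_-,\Lambda)\,ds\Big),\qquad B^u=\int D^u\big(dB+\Delta(u)\,ds\big).
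\]
As in \eqref{R}, the process $R^u+\sgn(\gamma)B^u$ is a local martingale. By Lemma \ref{lem:dpp}, $B^u$ is nondecreasing for every $u\in\cU$. Taking for $u$ a maximizer, we find that $B$ is nondecreasing. We must show that $B=0$.

For $u\in\cU_f$ and $t\in\TT$ we have
\begin{equation}\label{loss}
\E B^u_t\le|\E\xi^u-\E L_0| .
\end{equation}
Indeed, if $\gamma>0$, then $R^u+B^u$ is a nonnegative local martingale and $\E R^u_t\ge\E\xi^u$. If $\gamma<0$, then $R^u$ is of class (D), so $\E B^u_t=\E R^u_t-\E L_0$, and $\E R^u_t\le\E\xi^u$. For an optimal $u$, \eqref{loss} gives $\Delta(u)=0$ a.e. This proves the last assertion.

Choose $u^k\in\cU_f$ with $\E\xi^{u^k}\to\E L_0$. By \eqref{loss}, it remains to rule out that $D^{u^k}$ becomes small before $B$ increases. Fix $t\in\TT$ and $M\ge1$, and let $\delta\in(0,1)$ be chosen below. Put
\begin{gather*}
\tau_k=\inf\{s:D^{u^k}_s\le\delta\}\wedge t,\qquad I_k=\int_0^{\tau_k}(|p^k|^2+c^k)\,ds,\\
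\Psi=\int_0^t(|\psi|+|r|+|\rho|+|\theta|^2)\,ds,
\end{gather*}
with $\psi$ from \eqref{coer}. Since $D^{u^k}\ge\delta$ on $[0,\tau_k]$, \eqref{loss} yields
\begin{equation}\label{small}
B_{\tau_k}+\int_0^{\tau_k}\Delta(u^k)\,ds\longrightarrow0\quad\text{in }L^1 .
\end{equation}
By \eqref{coer}, $I_k\le\Psi+K(\inf_{s\le t}L_s)^{-1}\int_0^{\tau_k}\Delta(u^k)\,ds$. Therefore
\[
\limsup_k\PP(\Psi\le M,\ I_k>M+1)=0,
\]
whatever the value of $\delta$. On the event $\{\Psi\le M,\ I_k\le M+1\}$, the explicit formula for $X^{u^k}$ gives
\[
|\ln D^{u^k}_{\tau_k}|\le K_0M+|\gamma|\,|S_k|,\qquad S_k=\int_0^{\tau_k}(p^k)'dW,
\]
where $K_0$ depends only on $\gamma$. Stopping the integral when its quadratic variation exceeds $M+1$, we get
\[
\PP(I_k\le M+1,\ |S_k|>M)\le(M+1)/M^2 .
\]
Now take $\delta$ with $|\ln\delta|>(K_0+|\gamma|)M$. On $\{\tau_k<t\}$ we have $D^{u^k}_{\tau_k}=\delta$, so
\[
\limsup_k\PP(\tau_k<t)\le\PP(\Psi>M)+(M+1)/M^2 .
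\]
By \eqref{small}, the right side also bounds $\PP(B_t>\varepsilon)$ for every $\varepsilon>0$. Letting $M\to\infty$ gives $B_t=0$.
\end{proof}

\begin{theorem}\label{th:solv}
Let $\gamma\in(-\infty,0)\cup(0,1)$ and $T\in(0,\infty]$. The system \eqref{sys} has a solution if and only if the problem is well posed. In that case it has a minimal solution $(P^i,\Lambda^i)_{i\in\cM}$, we have $L=P^\alpha$, and
\[
V(x,i)=\frac{x^\gamma}\gamma P^i_0 .
\]
\end{theorem}

\begin{proof}
Solvability implies well-posedness by \eqref{prod} and Lemma \ref{lem:min}. Assume now that the problem is well posed.

\emph{Step 1: $L_t$ does not depend on past regimes.} Fix $t$ and $i$, and work under $\PP(\cdot\mid\alpha_t=i)$. Then $\zeta=(\alpha_s)_{s\le t}$, $(\alpha_s)_{s\ge t}$ and $W$ are independent. Let $\cU_t$ consist of the admissible strategies on $(t,T]$ that are predictable for $\mathcal G_s=\cF^W_s\vee\sigma(\alpha_v:t\le v\le s)$. For $u\in\cU_t$, the variable $L^u_t$ has an $\cF^W_t$-measurable version. Let $\tilde P^i_t$ be the essential supremum of these variables if $\gamma>0$, and their essential infimum if $\gamma<0$.

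By the monotone class theorem, any $u\in\cU$ equals $\phi(\zeta)$ a.e.\ on $(t,T]$, where $\phi(z)$ is a jointly measurable family of $(\mathcal G_s)$-predictable processes. After time $t$ the coefficients and constraints do not involve $\zeta$. So by Fubini's theorem, $\phi(z)\in\cU_t$ for almost every $z$ under the law of $\zeta$. Stochastic integrals have versions that are measurable in $z$ \cite{SY}, and the independent variable $\zeta$ may be substituted for $z$. Hence $L^u_t=L^{\phi(z)}_t|_{z=\zeta}$. By Fubini's theorem again, $L^u_t\le\tilde P^i_t$ if $\gamma>0$, and $L^u_t\ge\tilde P^i_t$ if $\gamma<0$. Every element of $\cU_t$ extends to an element of $\cU$, so $L_t=\tilde P^i_t$ a.s.\ on $\{\alpha_t=i\}$.

\emph{Step 2: the system.} For $t_0\in\TT$, the event $E=\{\alpha_s=i\text{ for all }s\le t_0\}$ has positive probability and is independent of $W$. Under $\PP(\cdot\mid E)\ll\PP$, the process $L$ is a strictly positive semimartingale on $[0,t_0]$, and it is a version of $\tilde P^i$. By Stricker's theorem \cite[Chapter II]{Pr}, it remains a semimartingale in the completed Brownian filtration. The two measures agree on $\sigma(W)$, and $t_0$ is arbitrary. So under $\PP$, $\tilde P^i$ has a strictly positive version $P^i$ that is an $(\cF^W_t)$-semimartingale, with $P^i_T=1$ if $T<\infty$. By right-continuity, $L=P^\alpha$.

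In a Brownian filtration every semimartingale is predictable, hence special. Thus $P^i=P^i_0-A^i+\int(\Lambda^i)'dW$, with $A^i$ predictable of finite variation. Comparing \eqref{prod} with Proposition \ref{prop:key}, we obtain $\Lambda=\Lambda^{\alpha_-}$ and, on $E$,
\[
A^i_t=\int_0^t\Big[H^i(P^i,\Lambda^i)+\sum_jq^{ij}P^j\Big]ds,\qquad t\le t_0 .
\]
This identity and the convergence of the integral depend on $W$ only. By independence they hold almost surely. So $(P^i,\Lambda^i)_{i\in\cM}$ solves \eqref{sys}.

\emph{Step 3: minimality.} For another solution $\bar P$, Lemma \ref{lem:min} gives $P^i_t\le\bar P^i_t$ on $\{\alpha_t=i\}$. This event has positive probability and is independent of $W$, so the inequality holds almost surely.
\end{proof}

\subsection{Optimal strategies and uniqueness}

For $\gamma\in(0,1)$ we consider the following condition, which implies well-posedness.
\begin{itemize}
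\item[(U)] The family $\{\xi^u:u\in\cU\}$ is uniformly integrable. If $T=\infty$, then in addition $\sup_{u\in\cU}\E[\xi^u-C^u_t]\to0$ as $t\to\infty$.
\end{itemize}
A \emph{convex enlargement} of $\Theta$ is a family of closed convex predictable constraint sets $\bar\Theta^i\supset\Theta^i$. Examples are $\R^m\times\R_+$ and the closed convex hulls of the $\Theta^i$.

\begin{lemma}\label{lem:U}
Let $\gamma\in(0,1)$. Condition {\rm(U)} holds in each of the following cases.
\begin{itemize}
\item[(a)] The problem is well posed for some convex enlargement of $\Theta$.
\item[(b)] $T=\infty$, $\E\int_0^tw\,ds<\infty$ for all $t<\infty$, and the problem is well posed with discount rate $\rho-\varepsilon$ for some constant $\varepsilon>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use a quantitative form of the mixing argument in \cite{KS}. We may assume that $\Theta$ is convex. Put $S=\sup_u\E\xi^u$ and $f^u=D^uc^\gamma$. Given $\varepsilon\in(0,1)$, choose $v\in\cU$ with $\E\xi^v\ge S-\varepsilon$. For $u\in\cU$, the process $X=(1-\varepsilon)X^v+\varepsilon X^u$ is the wealth of the admissible strategy $((1-\varepsilon)X^vv+\varepsilon X^uu)/X$. The amount it consumes is the same convex combination of the amounts consumed by $v$ and $u$. So for every measurable $\Gamma\subset\TT\times\Omega$,
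\[
S\ge(1-\varepsilon)\,\E\int_{\Gamma^c}f^vd\nu+\varepsilon^\gamma\,\E\int_\Gamma f^ud\nu .
\]
It follows that
\[
\sup_u\E\int_\Gamma f^ud\nu\le\varepsilon^{1-\gamma}(1+S)+\varepsilon^{-\gamma}\,\E\int_\Gamma f^vd\nu .
\]
Take $\Gamma=\TT\times F$ with $\PP(F)\to0$, or $\Gamma=[t,\infty)\times\Omega$ with $t\to\infty$. Then let $\varepsilon\to0$.

(b) By \eqref{holder}, the family $\{C^u_t:u\in\cU\}$ is uniformly integrable for each $t$. The hypothesis on $\rho-\varepsilon$ gives $\sup_u\E[\xi^u-C^u_t]\le Ke^{-\varepsilon t}$. Together these imply (U).
\end{proof}

\begin{theorem}\label{th:opt}
Suppose the problem is well posed, and let $(P^i,\Lambda^i)_{i\in\cM}$ be the minimal solution of \eqref{sys}. Consider the condition
\begin{equation}\label{argmax}
\hat u\in\argmax_{(\pi,c)\in\Theta}\Big[-\frac{1-\gamma}2P^\alpha|\sigma'\pi|^2+\pi'(P^\alpha b+\sigma\Lambda^\alpha)+\frac{c^\gamma}\gamma-P^\alpha c\Big]\quad dt\otimes d\PP\text{-a.e.}
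\end{equation}
\begin{itemize}
\item[(i)] Predictable processes satisfying \eqref{argmax} exist and are admissible. Every optimal strategy satisfies \eqref{argmax}.
\item[(ii)] Every regular solution of \eqref{sys} equals the minimal one.
\item[(iii)] Let $\gamma<0$, or let $\gamma\in(0,1)$ and {\rm(U)} hold. Then \eqref{sys} has exactly one regular solution, and a strategy is optimal if and only if it satisfies \eqref{argmax}. In particular, an optimal strategy exists.
\end{itemize}
\end{theorem}

\begin{proof}
Condition \eqref{argmax} says that $\hat u$ is a maximizer for $(L,\Lambda)$. So (i) follows from Lemma \ref{lem:point} and Proposition \ref{prop:key}.

(ii) Let $\bar P$ be a regular solution and $u\in\cU_f$. Then $\bar R^u=D^u\bar P^\alpha+C^u$ is of class (D). It equals $\xi^u$ at $T$ if $T<\infty$, and tends to $\xi^u$ in $L^1$ if $T=\infty$. If $\gamma<0$, it is a submartingale by \eqref{R}, so $\bar P^{\alpha_t}_t\le L^u_t$ for all $u\in\cU_f$. If $\gamma>0$, it is a martingale for any maximizer $u$ associated with $\bar P$, and then
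\begin{equation}\label{equal}
\bar P^{\alpha_t}_t=L^u_t .
\end{equation}
In both cases $\bar P^\alpha\le L=P^\alpha$. Independence and minimality give $\bar P=P$, and hence $\bar\Lambda=\Lambda$.

(iii) Let $\gamma<0$. For $u\in\cU_f$ we have $D^u_tL_t\le\E[\xi^u-C^u_t\mid\cF_t]$, so the minimal solution is regular. Lemma \ref{lem:min}, applied to $L$, shows that every maximizer is optimal.

Let $\gamma>0$ and assume (U). By the de la Vall\'ee Poussin criterion there is an increasing convex superlinear function $\chi\ge0$ with $K_1=\sup_v\E\chi(\xi^v)<\infty$. Let $u\in\cU$, and let $\tau$ be a stopping time with finitely many values in $\TT$. Pasting the sequences in \eqref{approx} on the events $\{\tau=t\}$ gives $v^k\in\cU$ with $\E[\xi^{v^k}\mid\cF_\tau]\to R^u_\tau$, where $R^u=D^uL+C^u$. By Jensen's inequality and Fatou's lemma, $\E\chi(R^u_\tau)\le K_1$. Right-continuity and Fatou's lemma extend this bound to all bounded stopping times. Also, \eqref{approx} gives $\E[D^u_tL_t]\le\sup_v\E[\xi^v-C^v_t]$. Thus the minimal solution is regular. Now \eqref{equal} at $t=0$ shows that every maximizer is optimal.
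\end{proof}

The hypotheses can often be checked directly.

\begin{corollary}\label{cor}
The problem is well posed, and the conclusions of Theorem \ref{th:opt}(iii) hold, in each of the following cases.
\begin{itemize}
\item[(a)] $\gamma<0$, and there is a constant $\varepsilon>0$ with $(0,\varepsilon)\in\Theta$ and
\[
\E\int_\TT e^{\int_0^t(\gamma r_s-\gamma\varepsilon-\rho_s)ds}\,\nu(dt)<\infty .
\]
\item[(b)] $\gamma\in(0,1)$ and $\E\int_\TT w\,d\nu<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a) the constant strategy $(0,\varepsilon)$ lies in $\cU_f$. In case (b), \eqref{holder} shows that the unconstrained problem is well posed, so Lemma \ref{lem:U}(a) applies.
\end{proof}

Case (a) places no condition on the stocks beyond Assumption \ref{as1}.

\begin{remark}
Under the hypotheses of \cite{HSX}, Corollary \ref{cor} applies. Inequality \eqref{holder} and a constant riskless strategy bound $L$ above and away from zero. Every bounded solution then satisfies $\bar P^\alpha\le KL$, so it is regular. Thus uniqueness holds among all bounded positive solutions, with no BMO or uniform positivity requirement. For $\gamma<0$, the admissible set of \cite{HSX} coincides with $\cU_f$, because $D^uL$ is of class (D) for $u\in\cU_f$. So the values and optimal strategies agree with theirs.
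\end{remark}

For $\gamma\in(0,1)$, a finite value need not be attained. The next example satisfies every hypothesis of \cite{HSX} except the upper bounds on $b$ and $\sigma$.

\begin{example}\label{ex:finite}
Let $T=\ell=m=n=1$, $r=\rho=0$ and $\gamma\in(0,1)$. The process $\cE(\int(1-s)^{-1/2}dW_s)$ tends to $0$ as $t\uparrow1$, so it first hits $\frac12$ at a time $\tau<1$. Let $\kappa_t=(1-t)^{-1/2}$ for $t\le\tau$, and $\kappa_t=1$ afterwards. Then $Z=\cE(\int\kappa\,dW)$ is a square integrable martingale on $[0,t]$ for each $t<1$, while $\E Z_1=\frac12$. Take
\[
\sigma=\frac\kappa\gamma,\qquad b=\frac1\gamma+\frac{1-\gamma}2\sigma^2,\qquad\Theta=\{(0,0),(1,0)\}.
\]
The coefficients have bounded paths, and $a(u)=\pi$ on $\Theta$. Hence
\[
\xi^u=e^{\int_0^1\pi\,ds}\,\cE\Big(\int\pi\kappa\,dW\Big)_1,\qquad \E\xi^u\le e .
\]
The strategy $\pi=\one_{[0,t]}$ with $t<1$ gives $\E\xi^u=e^t$, so the supremum is $e$. Attaining it would force $\pi=1$ a.e., but then $\E\xi^u=e/2$. So no strategy is optimal, although the minimal solution $P_t=e^{1-t}$, $\Lambda=0$ is bounded and uniformly positive.
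\end{example}

\subsection{The lifetime problem with constant coefficients}

In this subsection $T=\infty$, $Q$ is irreducible, and $r^i,b^i,\sigma^i,\rho^i,\Theta^i$ are deterministic and constant in time. By Assumption \ref{as2}, the sets $\Theta^i_+=\{u\in\Theta^i:c>0\}$ are nonempty. Put
\[
\bar a^i=\max_{\Theta^i}a^i\quad\text{if }\gamma>0,\qquad \bar a^i=\inf_{\Theta^i_+}a^i\quad\text{if }\gamma<0 .
\]
These numbers are finite. Let $\lambda$ be the Perron eigenvalue of $\bar Q=Q+\diag(\bar a^i)$, and let $\varphi$ be a positive right eigenvector. For $\gamma>0$ define
\begin{equation}\label{kstar}
k^*=\sup_{i\in\cM,\ u\in\Theta^i_+}\frac{c^\gamma}{\varphi^i\,(\bar a^i-a^i(u))}\in(0,\infty].
\end{equation}

\begin{theorem}\label{th:const}
If $\lambda<0$, the problem is well posed and has an optimal strategy. The only other well posed case is $\gamma\in(0,1)$, $\lambda=0$ and $k^*<\infty$. In that case the minimal solution is $k^*\varphi$, and an optimal strategy exists if and only if the supremum in \eqref{kstar} is attained.
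\end{theorem}

\begin{proof}
For a positive vector $P$, put $F^i(P)=H^i(P^i,0)+(QP)^i$. By \eqref{prod} and Lemma \ref{lem:min}, $F(P)\le0$ implies that the problem is well posed and $L\le P^\alpha$.

Suppose the problem is well posed. In Step 1 of the proof of Theorem \ref{th:solv} we may now also freeze the path of $W$ on $[0,t]$. By time homogeneity, the minimal solution is a constant vector $P$, and so $F(P)=0$. We have $H^i(P^i,0)\ge\bar a^iP^i$. The inequality is strict if $\gamma<0$, because the extremum defining $H^i$ is attained in $\Theta^i_+$. Hence $\bar QP\le0$, strictly if $\gamma<0$. Multiplying by a positive left eigenvector gives $\lambda\le0$, and $\lambda<0$ if $\gamma<0$. If $\lambda=0$, it gives $\bar QP=0$, so $P$ is a multiple of $\varphi$.

Let $\gamma<0$ and $\lambda<0$. Choose $u^i\in\Theta^i_+$ so that $Q+\diag(a^i(u^i))$ has a negative Perron eigenvalue. A large multiple of its positive eigenvector satisfies $F\le0$. So the problem is well posed, and Theorem \ref{th:opt} gives an optimal strategy.

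Let $\gamma>0$. The inequality $F(k\varphi)\le0$ means that
\[
c^\gamma\le k\varphi^i\big(\bar a^i-a^i(u)-\lambda\big)\qquad\text{for all }i\in\cM,\ u\in\Theta^i .
\]
If $\lambda<0$, this holds for large $k$, since $\bar a^i-a^i(u)\ge(\gamma c-K)^+$. Replacing $\rho$ by $\rho-\varepsilon$ changes $\lambda$ to $\lambda+\varepsilon$. So Lemma \ref{lem:U}(b) applies, and an optimal strategy exists.

If $\lambda=0$, the inequality holds exactly when $k\ge k^*$. Thus the problem is well posed if and only if $k^*<\infty$, and then $P=k^*\varphi$. In regime $i$ we get $\Delta(u)=P^i(\bar a^i-a^i(u))-c^\gamma$. If \eqref{kstar} is not attained, every maximizer has $c=0$ and earns nothing, so no strategy is optimal. If it is attained, choose points $u^i=(\pi^i,c^i)\in\Theta^i$ with $\Delta(u^i)=0$ and $f=((c^i)^\gamma)_{i\in\cM}\ne0$. The matrix $A=Q+\diag(a^i(u^i))$ satisfies $AP=-f$, so its Perron eigenvalue is negative. For the strategy $u=u^{\alpha_-}$, the Feynman--Kac formula gives
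\[
\E[\xi^u\mid\alpha_0=i]=\int_0^\infty(e^{tA}f)^i\,dt=P^i .
\]
Hence $u$ is optimal.
\end{proof}

Without constraints $k^*=\infty$, and the condition $\lambda<0$ is the M-matrix criterion of \cite{GHH}. A coupled constraint can make the critical case well posed.

\begin{example}\label{ex:infinite}
Let $\ell=m=n=1$, $\gamma=\frac12$, $b=0$, $\sigma=1$, $r=2\rho>0$, and
\[
\Theta=\{(\pi,c):0\le\pi\le1,\ 0\le c\le\pi^4\}.
\]
Then $a(u)=-(\pi^2+4c)/8$ and $\lambda=0$. With $\varphi=1$, the ratio in \eqref{kstar} is $8\sqrt c/(\pi^2+4c)$. It is less than $8$ on $\Theta_+$, and tends to $8$ along $c=\pi^4\downarrow0$. So $V(x,1)=16\sqrt x$, and no strategy is optimal, although $\Theta$ is compact and the coefficients are constant. Every constant $P\ge8$ solves \eqref{sys}.
\end{example}

\section{Logarithmic utility}\label{sec:log}

Let $U=\ln$, and assume $\E\int_\TT\beta\,d\nu<\infty$. The process $h_t=\beta_t^{-1}\E[\int_{[t,T]}\beta\,d\nu\mid\cF_t]$ is strictly positive and satisfies
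\[
d(\beta h)=\beta\,(-dt+\eta'dW+dN),\qquad\eta\in\Lloc2,\quad[N,W]=0 .
\]
As in the proof of Theorem \ref{th:solv}, $(h,\eta)=(h^\alpha,\eta^{\alpha_-})$, where $(h^i,\eta^i)_{i\in\cM}$ solves the linear system of \cite{HSX} with generator $1-\rho^ih^i+\sum_jq^{ij}h^j$. Put
\[
G(u)=h_-\Big(p'\theta-\frac12|p|^2-c\Big)+p'\eta+\ln c .
\]
The proof of Lemma \ref{lem:point} applies to $G/h_-$. So $G$ has predictable maximizers over $\Theta$ and over any convex enlargement, and they are admissible for the respective constraint.

\begin{theorem}\label{th:log}
Suppose the problem is well posed for a convex enlargement $\bar\Theta$ of $\Theta$, and let $\bar u$ maximize $G$ over $\bar\Theta$. Then $J(x,i;\bar u)$ is finite, and for every $u\in\cU$,
\begin{equation}\label{logid}
J(x,i;u)=J(x,i;\bar u)-\E\Big[\int_0^T\beta\,\big(G(\bar u)-G(u)\big)\,dt\;\Big|\;\alpha_0=i\Big].
\end{equation}
Hence the problem for $\Theta$ is well posed if and only if $\E\int_0^T\beta\,(G(\bar u)-\max_\Theta G)\,dt<\infty$. In that case the optimal strategies are exactly the maximizers of $G$ over $\Theta$.
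\end{theorem}

\begin{proof}
Work under $\PP(\cdot\mid\alpha_0=i)$, and let $\mu$ be the measure $\beta\,d\nu\,d\PP$, which has mass $h_0$. For $u$ admissible for $\bar\Theta$, put $y=\ln(X^u/X^{\bar u})$, $\Phi^u=e^yc/\bar c$ and $\Delta=G(\bar u)-G(u)\ge0$.

We first prove the num\'eraire property of $\bar u$; compare \cite{KK,Ka}. Since $\bar\Theta$ is convex, the first order condition gives
\[
(p-\bar p)'(h\theta-h\bar p+\eta)+(c-\bar c)(1/\bar c-h)\le0\quad\text{a.e.}
\]
By It\^o's formula, the drift of $\beta he^y+\int\beta\Phi^uds$ is $\beta e^y$ times the left side. This process is therefore a nonnegative supermartingale. Using also $\ln z\le z-1$, we get
\begin{equation}\label{num}
\int\Phi^ud\mu\le h_0,\qquad\int\ln\Phi^ud\mu\le0 .
\end{equation}
By well-posedness, $\ln(cX^u)$ is $\mu$-integrable for some such $u$. Since $\ln(\bar cX^{\bar u})\ge\ln(cX^u)-\Phi^u$ and the value is finite, $\ln(\bar cX^{\bar u})$ is $\mu$-integrable too.

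Now fix any $u\in\cU$. It\^o's formula shows that $\beta hy+\int\beta(\ln\Phi^u+\Delta)\,ds$ is a local martingale starting at $0$. Take a localizing sequence of bounded stopping times $\tau_k$, eventually equal to $T$ if $T<\infty$, such that $y$ and $\int\beta(|\ln\Phi^u|+\Delta)\,ds$ are bounded on $[0,\tau_k]$. Put $u^k=u\oplus_{\tau_k}\bar u$ and $v^k=\bar u\oplus_{\tau_k}u$. After $\tau_k$ we have $\ln\Phi^{u^k}=y_{\tau_k}$, so
\[
\int\ln\Phi^{u^k}d\mu=\E\Big[\int_0^{\tau_k}\beta\ln\Phi^uds+(\beta hy)_{\tau_k}\Big]=-\E\int_0^{\tau_k}\beta\Delta\,ds .
\]
Since $\Phi^u=\Phi^{u^k}\Phi^{v^k}$, \eqref{num} for $v^k$ gives $\int\ln\Phi^ud\mu\le\int\ln\Phi^{u^k}d\mu$. On the other hand, $\Phi^{u^k}\to\Phi^u$ pointwise, and the functions $(\ln\Phi^{u^k})^+$ are uniformly $\mu$-integrable by \eqref{num}. Fatou's lemma gives $\int\ln\Phi^ud\mu\ge\limsup_k\int\ln\Phi^{u^k}d\mu$. Thus $\int\ln\Phi^ud\mu=-\E\int_0^T\beta\Delta\,ds$, which is \eqref{logid}. The other assertions follow by maximizing $G(u)$ pointwise.
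\end{proof}

Here too, a finite value for $\Theta$ alone is not enough.

\begin{example}\label{ex:log}
Let $T=\ell=m=n=1$ and $r=\rho=0$, and take $\kappa$ and $Z$ from Example \ref{ex:finite}. Put $\sigma=-\kappa Z$, $b=\sigma^2/2$ and $\Theta=\{(0,1),(1,1)\}$. Then $\eta=0$ and $G$ takes the same value at both points of $\Theta$, so every strategy is a maximizer. We have $\ln X^u_t=-t+N_t$, where $N=-\int\pi\,dZ$, and $\E N_t=0$ for $t<1$. Hence $\pi\equiv1$ beats $\pi\equiv0$ by $1-\E Z_1=\frac12$. So the maximizer $\pi\equiv0$ is not optimal.

The value is nevertheless finite. Let $N^*=\sup_t|N_t|$ and $k\ge1$. Stopping when $Z$ reaches $k$ and using Doob's inequality, we get $\PP(N^*\ge k)\le2/k$. Stopping $N$ when $|N|$ reaches $k$ then gives $|\E[N_1\one_{\{N^*<k\}}]|\le2$. Thus $\E N_1\le2$ whenever $N_1^-$ is integrable.
\end{example}

\section{Concluding remarks}\label{sec:end}

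For power utility, finiteness of the value is the exact condition for solvability of the BSDE system, on any horizon and under any closed coupled constraint. Within the constant relative risk aversion family, it guarantees optimality of the pointwise maximizers precisely when $\gamma<0$.

The Markov property of $\alpha$ was needed only to pass between \eqref{scalar} and \eqref{sys}, and in Theorem \ref{th:const}. Stated for \eqref{scalar}, Theorems \ref{th:solv} and \ref{th:opt} hold in any filtration that satisfies the usual conditions, has a finitely generated $\cF_0$, and makes $W$ a Brownian motion.

For $\gamma\in(0,1)$, we have shown only that (U) is sufficient for attainment, and we have an exact criterion in terms of the data only for constant coefficients. We have not treated exponential utility. In particular, the question of \cite{HSX} on random interest rates in incomplete markets for that utility is not addressed here.

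\end{document}
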